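\documentclass[reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problemT}{Problem T}
\newtheorem*{problemS}{Problem S}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\inv}{inv}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Set pairs and disjoint subcubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m(a,b)$ be the largest number of pairwise disjoint subcubes of a hypercube that each fix $a$ bits to~1 and $b$ bits to~0, where $a\le b$.
Equivalently, $m(a,b)$ is the maximum size of a weakly cross-intersecting system of set pairs.
The known constructions exceed the Bollob\'as bound $\binom{a+b}{a}$ only by a constant factor, whereas Tuza's upper bound from 1987 exceeds it by a factor of order~$\sqrt a$.
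We prove that $m(a,b)=a^{1/2-o(1)}\binom{a+b}{a}$, so Tuza's bound is tight up to a subpolynomial factor.
We also solve a partition problem for subcubes exactly: the smallest Stanley depth of a squarefree monomial ideal in $n$ variables is $\lfloor\sqrt{4n+5}\rfloor-2$ for every $n\ge 1$.
This closes a gap left by Fl{\o}ystad and Herzog.
The second proof uses subcubes that generalize one of the lexical matchings from which Gregor, J\"ager, M\"utze, Sawada and Wille build chain decompositions.
\end{abstract}

\maketitle

\section{Introduction}

The two families theorem of Bollob\'as~\cite{Bol} is one of the basic tools of extremal set theory.
It concerns pairs $(A_i,B_i)$ of disjoint sets with $|A_i|=a$ and $|B_i|=b$, and it says that there are at most $\binom{a+b}{a}$ such pairs if $A_i\cap B_j\ne\emptyset$ for all $i\ne j$.
Frankl~\cite{Fra} showed that it suffices to require this for $i<j$.
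Tuza~\cite{Tuz} relaxed the condition further, asking only that for $i\neq j$ at least one of $A_i\cap B_j$ and $A_j\cap B_i$ is non-empty.
Such systems are called \emph{weakly cross-intersecting}, and $m(a,b)$ denotes their maximum size.
As $m(a,b)=m(b,a)$, we assume $a\le b$ throughout.

These systems are best viewed in the \emph{$n$-cube} $Q_n$, whose vertices are the bitstrings of length~$n$, or equivalently, the subsets of $[n]:=\{1,\ldots,n\}$.
A pair $(A,B)$ corresponds to the \emph{subcube} of all bitstrings that are 1 on~$A$ and 0 on~$B$, and we call $(|A|,|B|)$ the \emph{type} of this subcube.
Tuza's condition says precisely that the subcubes are pairwise disjoint.
If the bits are chosen independently, each equal to~1 with probability $a/(a+b)$, then the events given by these subcubes are disjoint and equally likely.
This yields Tuza's bound
\begin{equation}
\label{eq:tuza}
  m(a,b)\le T(a,b):=\frac{(a+b)^{a+b}}{a^ab^b}=\Theta(\sqrt a)\binom{a+b}{a}.
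\end{equation}
In the other direction, Kir\'aly, Nagy, P\'alv\"olgyi and Visontai~\cite{KNPV} used lattice paths to show that $m(a,b)\ge(2-o(1))\binom{a+b}{a}$ as $a\to\infty$.
They asked whether $2\binom{a+b}{a}$ is an upper bound, which Wagner~\cite{Wag} refuted by a computer search for $a=b=4$, and whether~\eqref{eq:tuza} can be improved by an unbounded factor.
To our knowledge, all constructions so far stay within a constant factor of the binomial coefficient.
This leaves the following question.

\begin{problemT}[weakly cross-intersecting set pairs]
Is $m(a,b)/\binom{a+b}{a}$ bounded? If not, with which power of~$a$ does it grow?
\end{problemT}

A second problem on disjoint subcubes comes from commutative algebra.
As a family of sets, a subcube is an \emph{interval} $[A,A']=\{S\mid A\subseteq S\subseteq A'\}$, and we call $A'$ its \emph{top}.
A non-zero squarefree monomial ideal $I\subseteq K[x_1,\ldots,x_n]$ corresponds to the \emph{up-set} $U$ of all $S\subseteq[n]$ with $\prod_{i\in S}x_i\in I$.
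Herzog, Vl\u{a}doiu and Zheng~\cite{HVZ} proved that the \emph{Stanley depth} $\sdepth(I)$ is the largest $r$ such that $U$ can be partitioned into intervals whose tops all have size at least~$r$.
The reader may take this as the definition.

\begin{problemS}[smallest Stanley depth]
Determine the minimum of $\sdepth(I)$ over all non-zero squarefree monomial ideals $I$ in $n$ variables.
\end{problemS}

Fl{\o}ystad and Herzog~\cite{FH} showed that this minimum lies between $(1-o(1))\sqrt{2n}$ and $(2+o(1))\sqrt n$.

\subsection{Our results}

Our main result answers Problem~T.

\begin{theorem}
\label{thm:pairs}
There is an absolute constant $C$ such that for all $b\ge a\ge 3$ we have
\[
  m(a,b)\ge T(a,b)\cdot\exp\big(-C(\log\log a)^2\big).
\]
Consequently, $m(a,b)=a^{1/2-o(1)}\binom{a+b}{a}$ as $a\to\infty$, uniformly in $b\ge a$.
\end{theorem}

In particular, $m(a,a)=4^a/a^{o(1)}$, and Tuza's bound cannot be improved by any positive power of~$a$.
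The theorem does not decide the finer question whether $m(a,b)=o(T(a,b))$.

For Problem~S we obtain the exact answer in every dimension.

\begin{theorem}
\label{thm:sdepth}
For every $n\ge1$, the minimum Stanley depth of a non-zero squarefree monomial ideal in $n$ variables is $\lfloor\sqrt{4n+5}\rfloor-2$.
\end{theorem}

The mechanism behind Theorem~\ref{thm:pairs} is visible in the following weaker statement.
Its proof is short, and we give it here to prepare for the general construction.
The \emph{weight} of a bitstring on a set of coordinates is its number of 1s there.

\begin{proposition}
\label{prop:warm}
Fix $k\ge3$, and let $a\to\infty$ through the multiples of $k-1$.
Then we have $m(a,a)\ge(k/2-o(1))\binom{2a}{a}$.
\end{proposition}

\begin{proof}
Take $k$ disjoint blocks of $2a/(k-1)$ coordinates each.
There are $k\binom{2a}{a}$ subcubes of type $(a,a)$ that leave one block free and fix all others.
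For each of them, write down the weights of the blocks from left to right, with a $*$ for the free block.
We keep only the subcubes whose $k-1$ weights are distinct.
This discards a fraction $o(1)$, because given the total weight of two fixed blocks, the weight of the first is hypergeometric, with variance tending to infinity for all typical totals.
Regarding $*$ as the largest symbol, each remaining string is a permutation of distinct symbols, so it has a sign.

Suppose that two distinct subcubes share a vertex~$x$.
Then their free blocks are different.
Both subcubes fix exactly $a$ bits to~1, so $x$ has the same weight on these two blocks.
The two strings therefore differ by a transposition, and they have opposite signs.
It follows that the subcubes of the more frequent sign are pairwise disjoint.
\end{proof}

\subsection{Related work}

Kir\'aly et al.~\cite{KNPV} showed that~\eqref{eq:tuza} is optimal for a fractional relaxation of the problem.
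Packings of intervals in a cube of prescribed dimension were studied by Engel~\cite{Eng}, and recently by Dong and Mao~\cite{DM}.

Interval partitions were used by Bir\'o, Howard, Keller, Trotter and Young~\cite{BHKTY} to show that the ideal $(x_1,\ldots,x_n)$ has Stanley depth $\lceil n/2\rceil$.
For $n=cd+c+d$, Keller, Shen, Streib and Young~\cite{KSSY} extended all $d$-sets to pairwise disjoint intervals of dimension~$c$.
These intervals also give $m(d,cd)\ge\binom{cd+c+d}{d}$, which exceeds $\binom{cd+d}{d}$ by a factor of at most~$e$.
Ge, Lin and Shen~\cite{GLS} gave a criterion for combining such intervals for different values of~$d$, and the lower bound of Fl{\o}ystad and Herzog is an application of it.
The upper bound in Theorem~\ref{thm:sdepth} is a known counting argument~\cite{Cim,KSSY,FH}; our contribution is the matching lower bound.

\subsection{Proof ideas}

Our constructions have parallels in the work of Gregor, J\"ager, M\"utze, Sawada and Wille~\cite{GJMSW}.
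They extend the lexical matchings of Kierstead and Trotter~\cite{KT} from the middle of the cube to any two consecutive levels, so that all edges between these levels are split into few matchings.
They then obtain chain decompositions by choosing one matching for each level, and they pass to larger cubes by taking products.
An edge is a subcube of dimension one, and we work with subcubes of large dimension.

For Theorem~\ref{thm:pairs} we use blocks of bits, and subcubes with one free block.
This calls for an analogue of the lexical factorization over a large alphabet (Lemma~\ref{lem:lines}).
The lattice path rule is specific to two letters; we use the sign of a permutation, and we handle repeated letters with the coloring of shift graphs due to Erd\H{o}s and Hajnal~\cite{EH}.
Colorings by a checksum also underlie the modular matchings of Duffus, Kierstead and Snevily~\cite{DKS}, and the graphs that we color are the star transposition graphs studied in~\cite{GMM}.
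A single factorization does not reach the exponent~$1/2$, so we take a product of about $\log\log a$ of them, with rapidly decreasing block sizes.

For Theorem~\ref{thm:sdepth} we keep the lattice paths, and we define for each level a family of intervals that generalizes a lexical matching.
In the extremal dimension these are the intervals from~\cite{KSSY}.
As in~\cite{GLS,FH}, we combine the families greedily from the bottom up.
The criterion from~\cite{GLS} requires that the product $(d+1)(c+1)$ does not decrease as the level $d$ increases, which fails for the optimal parameters.
We remove this restriction by suppressing downsteps of the paths at well-spaced positions (Lemma~\ref{lem:supply}).

\subsection{Outline of this paper}

Section~\ref{sec:prelim} fixes terminology and recalls some estimates.
Theorem~\ref{thm:pairs} is proved in Section~\ref{sec:pairs} and Theorem~\ref{thm:sdepth} in Section~\ref{sec:sdepth}; these two sections can be read independently.
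Some remaining questions are listed in Section~\ref{sec:open}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Lines and lexical matchings}
\label{sec:lines}

A \emph{line} of length $k$ is a string $w=(w_0,\ldots,w_{k-1})$ in which one entry is~$*$ and all other entries are integers, called \emph{letters}.
Its \emph{multiplicity} is the largest number of occurrences of a single letter.
Two lines are \emph{adjacent} if one arises from the other by exchanging the $*$ with a letter.
A coloring of lines is \emph{proper} if adjacent lines receive different colors.

The lines with $d$ letters~1 and $k-d-1$ letters~0 are the edges of $Q_k$ between the levels of weight $d$ and~$d+1$, and two of them are adjacent if they share an end vertex.
By~\cite[Section~2.2]{GJMSW}, the lexical matchings partition these edges into $\max\{d,k-d-1\}+1$ matchings.
In other words, over two letters, the lines of multiplicity at most $\mu$ have a proper coloring with $\mu+1$ colors.
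We will need such a coloring when the number of letters is unrestricted.

\subsection{Binomial estimates}

The following facts are standard.
The second is Bernstein's inequality, and the third follows from Stirling's formula.

\begin{lemma}
\label{lem:bin}
There is an absolute constant $C_0$ with the following properties, where $X$ is a binomial random variable with variance $\sigma^2>0$.
\begin{enumerate}[label=(\roman*)]
\item $\Pr[X=y]\le C_0/\sigma$ for all $y$.
\item $\Pr[|X-\mathbb{E}X|\ge y]\le2\exp\big(-y^2/(2\sigma^2+2y/3)\big)$ for all $y>0$.
\item $1/(C_0\sqrt a)\le\binom{a+b}{a}/T(a,b)\le C_0/\sqrt a$ for all $b\ge a\ge1$.
\end{enumerate}
\end{lemma}

The quotient in~(iii) is the probability that $a+b$ independent bits, each equal to~1 with probability $a/(a+b)$, have weight exactly~$a$.

\section{Weakly cross-intersecting set pairs}
\label{sec:pairs}

We first color lines, then define a large family of subcubes, and finally show that the coloring splits this family into few classes of disjoint subcubes.

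\subsection{A factorization for large alphabets}

\begin{lemma}
\label{lem:lines}
Let $t,\mu\ge1$ and $2\le k\le2^t$.
The lines of length $k$ and multiplicity at most $\mu$ have a proper coloring with at most $2\mu^2t$ colors.
\end{lemma}

\begin{proof}
Write the positions $0,\ldots,k-1$ in binary with $t$ digits.
For distinct positions $x,y$, let $\delta(x,y)\in[t]$ be the most significant digit in which they differ.
If $x<y<z$, then $y$ has a 1 in digit $\delta(x,y)$ and a 0 in digit $\delta(y,z)$.
Hence
\begin{equation}
\label{eq:delta}
  \delta(x,y)\ne\delta(y,z)\quad\text{and}\quad\delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}.
\end{equation}
The \emph{profile} of a non-empty set of positions $X=\{x_1<\cdots<x_h\}$ is the sequence
\[
  \pi(X):=\big(\delta(x_1,x_2),\ldots,\delta(x_{h-1},x_h)\big).
\]
By~\eqref{eq:delta}, if $h\ge 2$, then removing any element from $X$ deletes one entry from $\pi(X)$.

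Let $H$ be the graph on all sequences over $[t]$ of length less than~$\mu$, in which two distinct sequences are joined if one arises from the other by deleting one entry and then inserting one entry.
Its maximum degree is at most $(\mu-1)^2t<\mu^2t$.
So it has a proper vertex coloring $\varphi$ with values in $\ZZ/\mu^2t\ZZ$.

Now let $w$ be a line of multiplicity at most~$\mu$.
Let $X_c(w)$ be the set of positions of the letter $c$ in~$w$.
Let $\inv(w)$ be the number of pairs $x<y$ with $w_x>w_y$, where $*$ counts as larger than every letter.
We give $w$ the color
\[
  \chi(w):=\Big(\inv(w)\bmod2,\ \sum\nolimits_c\varphi\big(\pi(X_c(w))\big)\Big),
\]
where the sum is over the distinct letters that occur in~$w$.
There are at most $2\mu^2t$ colors.

Consider two adjacent lines $w$ and~$w'$.
We may name them so that for some positions $i<j$ and some letter $c$ we have $(w_i,w_j)=(*,c)$ and $(w'_i,w'_j)=(c,*)$.
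We distinguish two cases.

\begin{enumerate}[label=(\alph*),leftmargin=8mm]
\item \emph{The letter $c$ does not occur strictly between $i$ and~$j$.}
The pair $(i,j)$ is an inversion of $w$ and not of~$w'$.
A position outside $[i,j]$ forms equally many inversions with $i$ and $j$ in both lines.
A position between $i$ and $j$ carries a letter $c'\ne c$.
If $c'>c$, it forms two inversions with $i$ and $j$ in $w$ and none in~$w'$, and if $c'<c$, it forms one in each line.
Thus $\inv(w)-\inv(w')$ is odd.

\item \emph{The letter $c$ occurs strictly between $i$ and~$j$.}
Put $X:=X_c(w)$ and $X':=X_c(w')=(X\setminus\{j\})\cup\{i\}$.
Let $y$ be the smallest element of $X$ larger than~$i$.
We have $y<j$, so $y$ has a successor $z$ in~$X$, and $y$ is the successor of $i$ in~$X'$.
The rank $g$ of $y$ in $X$ equals the rank of $i$ in~$X'$.
The $g$th entries of $\pi(X)$ and $\pi(X')$ are therefore $\delta(y,z)$ and $\delta(i,y)$, which differ by~\eqref{eq:delta}.
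Both profiles turn into $\pi(X\cap X')$ by deleting one entry, so they are joined in~$H$, and $\varphi(\pi(X))\ne\varphi(\pi(X'))$.
All other letters have the same positions in $w$ and~$w'$, so the second components of $\chi(w)$ and $\chi(w')$ differ.
\end{enumerate}
In both cases we have $\chi(w)\ne\chi(w')$.
\end{proof}

\subsection{The product construction}
\label{sec:product}

Let $b\ge a$, and let $t$ be the integer with $4^t\le a<4^{t+1}$.
We assume that $t$ exceeds a sufficiently large absolute constant.
Put
\[
  L:=a+b,\qquad p:=a/L\le1/2,\qquad u:=\lfloor1/p\rfloor,
\]
so that $1/2\le pu\le1$.
Let $J$ be the largest integer with $2^J<t$.
Define $e_j:=2^j$ for $j\in[J]$ and $e_{J+1}:=t$, so we have $e_j<e_{j+1}\le2e_j$ for all $j\in[J]$.
We set $s_j:=2^{t-e_j}$ for $j\in[J+1]$, and
\[
  k_j:=s_j/s_{j+1},\qquad\ell_j:=us_j^2,\qquad W_j:=4ts_{j+1}\qquad\text{for }j\in[J].
\]
Every $k_j$ is an integer with $k_j\ge2$, and therefore
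\begin{equation}
\label{eq:k}
  \sum_{j=1}^Jk_j\le\prod_{j=1}^Jk_j=s_1=2^{t-2}.
\end{equation}
Moreover,
\begin{equation}
\label{eq:length}
  \sum_{j=1}^Jk_j\ell_j=u4^t\sum_{j=1}^J2^{e_{j+1}-3e_j}\le ua\sum_{j\ge1}2^{-2^j}\le L/2.
\end{equation}

The coordinates of our cube are divided as follows.
For each $j\in[J]$ there are $k_j$ \emph{blocks} $B_{j,0},\ldots,B_{j,k_j-1}$ of size~$\ell_j$, which form the $j$th \emph{stage}.
In addition there is a set $Z$ of $L-\sum_j(k_j-1)\ell_j$ coordinates, and $|Z|\ge L/2$ by~\eqref{eq:length}.

A \emph{selection} is a sequence $\mathbf{i}=(i_1,\ldots,i_J)$ with $0\le i_j<k_j$.
A subcube \emph{follows} $\mathbf i$ if it has type $(a,b)$ and its set of free coordinates is $B_{1,i_1}\cup\cdots\cup B_{J,i_J}$.
Exactly $L$ coordinates lie outside this union, so each selection is followed by $\binom{L}{a}$ subcubes.

With a subcube $R$ that follows $\mathbf i$ we associate, for each $j\in[J]$, a line $w^j(R)$ of length~$k_j$.
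It has a $*$ at position~$i_j$.
At any other position $i$ it has the letter $\lfloor v/W_j\rfloor$, where $v$ is the weight of $R$ on $B_{j,i}$.
We call $R$ \emph{regular} if for every $j\in[J]$ the following two conditions hold:
\begin{enumerate}[label=(R\arabic*)]
\item The weight of every fixed block of stage $j$ differs from $p\ell_j$ by at most $ts_j$.
\item The line $w^j(R)$ has multiplicity at most $t^2$.
\end{enumerate}

\begin{lemma}
\label{lem:regular}
For every selection, at least half of the subcubes that follow it are regular.
\end{lemma}

\begin{proof}
Assign independent bits to the $L$ fixed coordinates, each equal to~1 with probability~$p$.
Let $E$ be the event that (R1) or (R2) fails for some~$j$, and let $G$ be the event that the total weight is~$a$.
Conditional on $G$, we obtain a uniformly random subcube following the selection, so we need to show that $\Pr[E\mid G]\le1/2$.

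The event $E$ does not depend on the bits in~$Z$, and the weight on $Z$ has variance $|Z|p(1-p)\ge a/4$.
By Lemma~\ref{lem:bin}~(i) we thus have $\Pr[E\cap G]\le\Pr[E]\cdot2C_0/\sqrt a$.
Together with Lemma~\ref{lem:bin}~(iii), this gives
\begin{equation}
\label{eq:cond}
  \Pr[E\mid G]\le2C_0^2\Pr[E].
\end{equation}

The weight of a fixed block of stage $j$ has mean $p\ell_j$, and its variance $\ell_jp(1-p)$ lies between $s_j^2/4$ and~$s_j^2$.
By Lemma~\ref{lem:bin}~(ii), and as $s_j\ge1$ and $t\ge6$, this block violates (R1) with probability at most
\[
  2\exp\big(-t^2/(2+2t/3)\big)\le2e^{-t}.
\]

By Lemma~\ref{lem:bin}~(i), such a block produces any given letter with probability at most $2C_0W_j/s_j=8C_0t/k_j$.
Writing $\mu:=t^2$, the probability that some $\mu+1$ blocks of stage $j$ produce the same letter is therefore at most
\[
  \binom{k_j}{\mu+1}\Big(\frac{8C_0t}{k_j}\Big)^{\mu}\le k_j\frac{(8C_0t)^\mu}{\mu!}\le k_j\Big(\frac{8eC_0}{t}\Big)^{t^2}.
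\]
Summing over all blocks and stages and using~\eqref{eq:k}, we get $\Pr[E]\le2^t\big(2e^{-t}+(8eC_0/t)^{t^2}\big)$.
This tends to~0 as $t\to\infty$, so the claim follows from~\eqref{eq:cond}.
\end{proof}

We now color the regular subcubes.
For each stage $j$, fix a coloring $\chi_j$ as in Lemma~\ref{lem:lines} with $k=k_j$ and $\mu=t^2$.
The \emph{color} of a regular subcube $R$ records, for every $j\in[J]$, the value $\chi_j(w^j(R))$ and the parity of the sum of all $k_j-1$ letters of $w^j(R)$.
The number of colors is at most $(4t^5)^J$.

\begin{lemma}
\label{lem:disjoint}
Any two distinct regular subcubes of the same color are disjoint.
\end{lemma}

\begin{proof}
Let $R\ne R'$ be regular subcubes with a common vertex~$x$, and let them follow the selections $\mathbf i$ and~$\mathbf i'$.
We show that their colors differ.
A subcube is determined by one vertex and its free coordinates, so $\mathbf i\ne\mathbf i'$.
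Let $j$ be the smallest index with $i_j\ne i'_j$.

For $h\in[J]$, let $v_h$ and $v'_h$ be the weights of $x$ on $B_{h,i_h}$ and $B_{h,i'_h}$, respectively.
Both subcubes fix exactly $a$ bits to~1, so we have
\[
  \sum_{h=1}^J(v_h-v'_h)=0.
\]
If $i_h=i'_h$, then $v_h=v'_h$.
Otherwise $B_{h,i_h}$ is fixed in~$R'$ and $B_{h,i'_h}$ is fixed in~$R$, so (R1) gives $|v_h-v'_h|\le2ts_h$.
Since $s_{h+1}\le s_h/2$, it follows that
\[
  |v_j-v'_j|\le\sum_{h=j+1}^J2ts_h\le4ts_{j+1}=W_j.
\]
Hence the letters $c:=\lfloor v_j/W_j\rfloor$ and $c':=\lfloor v'_j/W_j\rfloor$ differ by at most~1.

The lines $w^j(R)$ and $w^j(R')$ agree outside the positions $i_j$ and~$i'_j$.
At these two positions they have the entries $(*,c')$ and $(c,*)$, respectively.
If $c=c'$, then the lines are adjacent, and $\chi_j$ distinguishes them.
If $c\ne c'$, then their letter sums differ by exactly~1, and the parity distinguishes them.
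\end{proof}

\subsection{Proof of Theorem~\ref{thm:pairs}}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Suppose first that $a$ is large enough for Section~\ref{sec:product} to apply.
By~\eqref{eq:k} there are $2^{t-2}$ selections, so Lemma~\ref{lem:regular} provides at least $2^{t-3}\binom{a+b}{a}$ regular subcubes.
By Lemma~\ref{lem:disjoint}, every color class consists of pairwise disjoint subcubes of type $(a,b)$.
Taking a largest class, and using $2^t>\sqrt a/2$, $J<\log_2t$ and Lemma~\ref{lem:bin}~(iii), we obtain
\[
  m(a,b)\ge\frac{2^{t-3}}{(4t^5)^J}\binom{a+b}{a}\ge\frac{T(a,b)}{16C_0\,(4t^5)^{\log_2t}}.
\]
As $t\le\log_2a$, the denominator is $\exp(O((\log\log a)^2))$.

For the finitely many remaining values $a\ge3$, we use the vertices of weight $a$ in $Q_{a+b}$.
They give $m(a,b)\ge\binom{a+b}{a}\ge T(a,b)/(C_0\sqrt a)$, which suffices after increasing~$C$.
The second assertion of the theorem follows from the first and~\eqref{eq:tuza}.
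\end{proof}

\section{The smallest Stanley depth}
\label{sec:sdepth}

Throughout this section we fix $n\ge1$ and put $r:=\lfloor\sqrt{4n+5}\rfloor-2\ge1$.
We extend every set $A\subseteq[n]$ with $|A|\le r$ to an interval whose top has size~$r$.
This is done independently of the ideal, and in such a way that whenever two intervals meet, one contains the bottom of the other.

\subsection{Construction of the lattice paths}

For $0\le d\le r$ we define
\[
  c_d:=r-d,\qquad N_d:=(d+1)(c_d+1)-1.
\]
The two factors sum to $r+2$, so $N_d\le(r+2)^2/4-1\le n+1/4$, and hence $N_d\le n$.
For a set $S\subseteq[n]$ we write $\widetilde S:=S+n\ZZ$ for its periodic extension.

\begin{lemma}
\label{lem:supply}
There are sets $P_0,\ldots,P_r\subseteq[n]$ with $|P_d|=N_d$ such that for every $d<r$, among any $c_d+1$ consecutive elements of $\widetilde P_d$ at least $c_d$ belong to $\widetilde P_{d+1}$.
\end{lemma}

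\begin{proof}
Choose $P_0$ arbitrarily.
Suppose that $P_d$ has been chosen for some $d<r$, and put $c:=c_d\ge1$.
We have $q:=N_d-N_{d+1}=d+1-c\le d$.
If $q\le0$, let $P_{d+1}$ be any superset of $P_d$ in $[n]$ of size $N_{d+1}$.
Otherwise, delete from $P_d$ the elements of ranks $c+1,2(c+1),\ldots,q(c+1)$, which exist because $q(c+1)\le d(c+1)\le N_d$.
In $\widetilde P_d$, the ranks of two successive deleted elements differ by $c+1$ or by $N_d-(q-1)(c+1)\ge c+1$.
This proves the claim.
\end{proof}

For $S\subseteq[n]$ and $0\le d\le r$, the \emph{$d$-path} of $S$ is the doubly infinite lattice path whose step at position $i\in\ZZ$ changes the height by
\[
  (c_d+1)\cdot\mathbf 1[i\in\widetilde S]-\mathbf 1[i\in\widetilde P_d].
\]
An element $i\in S$ is \emph{$d$-closed} if for some $j\ge i$ the steps at positions $i,\ldots,j$ have sum at most~0.
We write $M_d(S)$ for the set of $d$-closed elements of~$S$.

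\subsection{Structure of the intervals}

\begin{lemma}
\label{lem:mono}
For every $S\subseteq[n]$ and $0\le d<r$ we have $M_d(S)\subseteq M_{d+1}(S)$.
\end{lemma}

\begin{proof}
Let $i\in M_d(S)$, with $j$ as in the definition, and put $g:=|\widetilde S\cap[i,j]|$.
Then $[i,j]$ contains at least $g(c_d+1)$ elements of $\widetilde P_d$, and thus $g$ disjoint groups of $c_d+1$ consecutive ones.
By Lemma~\ref{lem:supply}, it contains at least $gc_d=g(c_{d+1}+1)$ elements of $\widetilde P_{d+1}$.
This means that $i$ is $(d+1)$-closed.
\end{proof}

\begin{lemma}
\label{lem:interval}
For every $A\subseteq[n]$ with $d:=|A|\le r$ there is a set $F(A)\subseteq[n]\setminus A$ of size $r-d$ such that $M_d(S)=A$ for all $S\in[A,A\cup F(A)]$.
\end{lemma}

\begin{proof}
Put $c:=c_d$.
Any $n$ consecutive steps of the $d$-path of $A$ sum to $d(c+1)-N_d=-c$.
If $c=0$, this shows that $M_d(A)=A$, and we take $F(A):=\emptyset$.
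So assume that $c\ge1$.

Let $h(i)$ be the height of this path after the step at position~$i$, so $h(i+n)=h(i)-c$.
We call $i$ a \emph{record} if $h(i)<h(j)$ for all $j<i$.
The set of records is periodic.
The running minimum $\min_{j\le i}h(j)$ is finite and drops by $c$ in every period, and no step descends by more than~1.
Hence there are exactly $c$ records per period, and all of them lie in $\widetilde P_d\setminus\widetilde A$.
We let $F(A)$ be the set of records in~$[n]$.

Let $f<f'$ be successive records, and call the positions strictly between them a \emph{gap}.
We have $h(i)\ge h(f)$ for $f\le i<f'$, and $h(f'-1)=h(f)$.
Consequently, the steps of a gap sum to~0, every initial segment of a gap has a non-negative sum, and every final segment has a non-positive sum.

Now let $A\subseteq S\subseteq A\cup F(A)$.
The $d$-paths of $S$ and $A$ have the same steps in all gaps.
Every $i\in A$ lies in a gap, and the final segment of this gap starting at $i$ shows that $i\in M_d(S)$.

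Finally, consider $f\in S\setminus A$.
The step at $f$ in the $d$-path of $S$ is~$+c$.
The positions $f+1,\ldots,f+n-1$ consist of gaps and $c-1$ further records, and the step at each of these records is at least~$-1$.
So for $f\le j\le f+n-1$, the steps at positions $f,\ldots,j$ have sum at least~1.
By periodicity this holds for all $j\ge f$, and therefore $f\notin M_d(S)$.
\end{proof}

We write $\mathcal I(A):=[A,A\cup F(A)]$.
If $c_d=1$ and $n=2d+1$, then the intervals $\mathcal I(A)$ with $|A|=d$ are edges, and they form the $d$-lexical matching between the two middle levels.

\begin{lemma}
\label{lem:nested}
If $|A|\le|A'|\le r$ and the intervals $\mathcal I(A)$ and $\mathcal I(A')$ intersect, then $A'\in\mathcal I(A)$.
\end{lemma}

\begin{proof}
Let $S$ be a common element.
By Lemmas~\ref{lem:mono} and~\ref{lem:interval} we have
\[
  A=M_{|A|}(S)\subseteq M_{|A'|}(S)=A'\subseteq S\subseteq A\cup F(A).\qedhere
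\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sdepth}}

\begin{proof}[Proof of Theorem~\ref{thm:sdepth}]
Let $U$ be a non-empty up-set in~$Q_n$.
Go through the sets $A\in U$ with $|A|\le r$ in order of non-decreasing size, and choose $\mathcal I(A)$ whenever $A$ lies in none of the intervals chosen earlier.
The chosen intervals are contained in~$U$, their tops have size~$r$, and by Lemma~\ref{lem:nested} they are pairwise disjoint.
Every set in $U$ that they do not cover has size more than~$r$, and we make it an interval of its own.
Thus every non-zero squarefree monomial ideal has Stanley depth at least~$r$.

For the upper bound, put $d:=\lfloor(r+1)/2\rfloor$, so $1\le d\le r=N_0\le n$.
Let $U$ consist of all sets of size at least~$d$, and suppose that it has a partition into intervals with tops of size at least $r+1$.
Each $d$-set is then the bottom of its own interval, and this interval contains at least $r+1-d$ sets of size $d+1$.
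It follows that $(r+1-d)\binom nd\le\binom n{d+1}$, or equivalently,
\[
  n+1\ge(d+1)(r+2-d)=\lfloor(r+3)^2/4\rfloor.
\]
On the other hand, we have $(r+3)^2>4n+5$ by the definition of~$r$.
As squares are congruent to 0 or~1 modulo~4, this implies $(r+3)^2\ge4n+8$, a contradiction.
So the ideal generated by all squarefree monomials of degree $d$ has Stanley depth exactly~$r$.
\end{proof}

\section{Open problems}
\label{sec:open}

Three questions remain that seem natural to us.

\begin{itemize}[leftmargin=6mm]
\item Does $m(a,a)/4^a$ tend to~0?
Our construction loses a power of $\log a$ in each of its roughly $\log\log a$ stages.
Even a constant loss per stage would only give $m(a,a)\ge 4^a/(\log a)^{O(1)}$.

\item How many colors are really needed in Lemma~\ref{lem:lines}?
For two letters the lexical matchings use $\mu+1$ colors, and for $\mu=1$ two colors suffice over any alphabet.
Is there a bound that depends on $\mu$ alone?

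\item For fixed $d\ge2$, what is the smallest Stanley depth of a squarefree monomial ideal in $n$ variables that is generated in degree~$d$?
The extremal ideals in Theorem~\ref{thm:sdepth} have degree about~$\sqrt n$, and our proof does not benefit from a smaller degree.
\end{itemize}

\end{document}
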